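\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Fav}{Fav}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{The Sharp Rate in the Multiscale Besicovitch Theorem\\ for Linear and Nonlinear Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a planar set has length at most $L$ at each of $N$ scales, and that its rectifiability constants between these scales are at most $\de$. For $\de=N^{-1/100}$, Tao bounded its Favard length by $O(N^{-1/100}L)$, and Davey and Taylor gave an analogue for curve projections. We prove the bound $O((\de+N^{-1})L)$ for every $\de$ and every transversal family of projections, and we show that both terms are optimal. We also show that for curve projections the rectifiability constant cannot be measured by orthogonal projections of the set itself.
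\end{abstract}
\maketitle

\section{Introduction and Main Results}

The \emph{Favard length} of a compact set $E\subset\R^2$ is
\[\Fav(E)=\int_{\mathbb S^1}|\{x\cdot\om:x\in E\}|\,d\om,\]
where $|\cdot|$ is Lebesgue measure. Besicovitch's projection theorem \cite[Theorem 18.1]{Mat95} says that $\Fav(E)=0$ if $E$ has finite length and is purely unrectifiable. Tao \cite{Tao} gave a quantitative form of this theorem, in which both hypotheses are imposed along $N$ scales. Davey and Taylor \cite{DT} adapted his method to the \emph{Favard curve length} $\Fav_{\mathcal C}(E)=|E-\mathcal C|$ of a curve $\mathcal C$. Both papers state the rate $N^{-1/100}$. We show that the true rate is $N^{-1}$.

\subsection{Projections and Favard length}
We treat lines and curves together.

\begin{defn}[Transversal family]
Let $\Omega\subset\R^2$ be compact, with diameter at most $\la$. Maps $\Phi_\al:\Omega\to\R$, $\al\in[0,1]$, form a \textbf{$\la$-transversal family} if each function $\ga_x(\al):=\Phi_\al(x)$ is $C^1$, $\ga_x'$ is $\la$-Lipschitz and bounded by $\la$, and
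\begin{equation}\label{trans}
\la^{-1}|x-y|\le|\ga_x(\al)-\ga_y(\al)|+|\ga_x'(\al)-\ga_y'(\al)|\le\la|x-y|
\end{equation}
for all $x,y,\al$. We set $\Fav_\Phi(E)=\int_0^1|\Phi_\al(E)|\,d\al$.
\end{defn}

The main examples are the orthogonal projections $x_1\cos\pi\al+x_2\sin\pi\al$, and the \emph{curve projections} $x_2-\varphi(x_1-\al)$ with $\varphi'$ bilipschitz. For related conditions see \cite{HJJL,BT}.

\subsection{Hausdorff content and rectifiability}
Let $\HH_{r_-,r_+}(E)$ be the infimum of $\sum\operatorname{diam}B$ over covers of $E$ by balls with radii in $[r_-,r_+]$. Consider all sets
\[\Gamma=\{v\om_1+(f(v)+y)\om_2:\ v\in J,\ |y|\le\eps\},\]
where $\om_1,\om_2$ are orthonormal, $f$ is $M$-Lipschitz, and $J$ is an interval with $|J|\ge r$. Put
\[R_E(\eps,r,M)=\sup\frac{|\{x\cdot\om_1:x\in E\cap\Gamma\}|}{|J|},\qquad R^*_E(\eps,r,M)=\sup\frac{\HH(E\cap\Gamma)}{|J|}.\]
The first quantity is Tao's rectifiability constant. Its counterpart for a general family is the following.

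\begin{defn}[Rectifiability constant]
A set $S\subset\Omega$ is an \textbf{$(\al,M,\eps)$-graph} if
\[|x-y|\le M|\Phi_\al(x)-\Phi_\al(y)|+\eps\qquad\text{for all }x,y\in S.\]
We let $R^\Phi_E(\eps,r,M)$ be the supremum of $|\Phi_\al(S)\cap J|/|J|$ over all $\al$, all $(\al,M,\eps)$-graphs $S\subset E$, and all intervals $J$ with $|J|\ge r$.
\end{defn}

The closure of such a graph is again one, so we may take $S$ compact.

\subsection{Theorem statement}

\begin{thm}[Sharp Multiscale Projection Theorem]\label{main}
Let $\Phi$ be $\la$-transversal, let $E\subset\Omega$ be compact, and let $L,\de>0$ and $0<\tau\le1$. Suppose that the scales $0<r_N^-\le r_N^+<\dots<r_1^-\le r_1^+\le1$ satisfy
\begin{align}
\HH_{r_n^-,r_n^+}(E)&\le L&&(1\le n\le N),\label{length}\\
r_{n+1}^+&\le\tfrac12r_n^-&&(1\le n<N),\label{sep}\\
R_E^\Phi\big(r_{n+1}^+,r_n^-,(r_n^-)^{-\tau}\big)&\le\de&&(1\le n<N).\label{unrect}
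\end{align}
Then
\[\Fav_\Phi(E)\lesssim_{\la,\tau}\Big(\de+\frac1N\Big)L.\]
\end{thm}

The earlier theorems also assume $\HH(E)\le L$, and they take $\tau=1$. Neither restriction is needed here, and the estimate cannot be improved.

\begin{thm}[Sharpness]\label{sharp}
Let $\Phi$ be the family of orthogonal projections, or a family of curve projections, on $[0,1]^2$. For every $N$ and $\de\in(0,1]$ there is a compact set $E$ with $\HH(E)\lesssim1$ that satisfies \eqref{length}--\eqref{unrect} with $\tau=1$ and $L\lesssim1$, and has $\Fav_\Phi(E)\gtrsim\de+1/N$.
\end{thm}

\subsection{Applications}
We return to the settings of \cite{Tao} and \cite{DT}. Write $E(\eps)$ for the closed $\eps$-neighborhood of $E$.

\begin{cor}[Lines and curves]\label{cor}
Let $E\subset[0,1]^2$ be compact and assume \eqref{length} and \eqref{sep}. For $n\le N-2$, evaluate each constant below at $(r_{n+2}^+,r_n^-,1/r_n^-)$.
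\begin{enumerate}
\item[(a)] If $R_E\le\de$ for each $n$, then $\Fav(E)\lesssim(\de+1/N)L$.
\item[(b)] Let $\mathcal C$ be a piecewise $C^1$ curve of finite length whose unit tangent is piecewise bilipschitz. If for each $n$ either $R_E^*\le\de$ or $R_{E(r_{n+2}^+)}\le\de$, then $\Fav_{\mathcal C}(E)\lesssim_{\mathcal C}(\de+1/N)L$.
\end{enumerate}
\end{cor}

Part (a) contains Tao's theorem. Part (b) needs a comment. The main theorem of \cite{DT} is stated with $R_E$. Its proof, however, uses this hypothesis to bound the \emph{length} of $E$ near a Lipschitz graph (in the estimate for $\mu(K_\al)$ in Section 4 of that paper), and so uses $R_E^*$. Part (b) contains their theorem under this reading. The literal reading cannot be saved.

\begin{thm}[The linear constant does not control curves]\label{counter}
Let $\mathcal C=\{(t,t^2/2):|t|\le1\}$. There is an absolute constant $L$ such that, for every $A$, there are $N$, a compact set $E\subset[0,1]^2$ with $\HH(E)\le L$, and scales satisfying \eqref{length} and \eqref{sep}, for which
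\[R_E(\eps,r_N^-,M)\le N^{-1/100}\ \text{ for all }\eps,M,\qquad\Fav_{\mathcal C}(E)\ge AN^{-1/100}.\]
\end{thm}

The two applications in \cite{DT} are unaffected, since they also follow from \cite{HJJL} and \cite{CDT}.

\subsection{Rates in the literature}
Tao remarks that his exponent can easily be raised to $1/10$. The other general upper bound known to us is that of D\k{a}browski \cite{Dab}. It requires Ahlfors regularity, gives a triply logarithmic rate, and uses Lipschitz constants that do not grow as the scale shrinks. Neither that theorem nor ours contains the other. For nonlinear families, \L aba, McDonald and Taylor \cite{LMT} compare $\Fav_\Phi$ with $\Fav$ between the scales $r$ and $r^2$, and Li and Taylor \cite{LT} estimate rectifiability constants from two projections.

Upper bounds matching Mattila's energy lower bound \cite{Mat90} are known for random Cantor sets; see \cite{PS,CDD}. Theorem \ref{main} gives the rate $1/N$ with no randomness. It does not improve the power bounds for the four-corner Cantor set (see \cite{NPV,CDD}), since for that set one step in \eqref{unrect} uses many generations. We do not know whether $(r_n^-)^{-\tau}$ can be replaced by a constant depending only on $\de$ and $N$.

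\subsection{Proof approach}
The number $\Fav_\Phi(E)$ is the area of the union of the graphs of the functions $\ga_x$, $x\in E$. We select one graph through each point of this union, and track the local density $W$ of the graphs that have nearly a given slope. The length bound gives $W\gtrsim\Fav_\Phi(E)/L$ at most points.

Two martingales measure how the union and the selection change from scale to scale. Their total quadratic variation, which we call the \emph{cost}, is bounded. The main new step shows that the density for a given slope cannot fluctuate without a cost comparable to $W$. To prove this we separate slopes by Calder\'on--Zygmund operators and use their weak $(1,1)$ bound. On the other hand, if the density does not fluctuate, and a much narrower range of slopes later has the same density, then $E$ contains a large approximate Lipschitz graph. So a level $W\gg\de$ can be visited only about $1/W$ times.

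The argument that produces the graph descends from Besicovitch's \cite[Lemma 15.14]{Mat95} and its quantitative forms in \cite{Tao,DT}. Cones on the Fourier side were used to study projections in \cite{MO,CT}.

\subsection{Organization of the paper}
Section \ref{prep} states the key proposition, and Section \ref{decomp} reduces Theorem \ref{main} to it. Sections \ref{stab} and \ref{graphs} supply the two main tools, which are combined in Section \ref{complete}. Section \ref{examples} proves the remaining results. A kernel estimate is deferred to the appendix.

\section{Preparation}\label{prep}

Through Section \ref{complete}, constants depend only on $\la$ and $\tau$ unless we indicate otherwise.

\subsection{The selection}
Let
\[\cL=\{z=(\al,\beta):0\le\al<1,\ \beta\in\Phi_\al(E)\},\qquad F=|\cL|=\Fav_\Phi(E).\]
For $z\in\cL$, let $X(z)$ be the lexicographically least $x\in E$ with $\Phi_\al(x)=\beta$. This is a Borel map. The \emph{slope} at $z$ is $Y(z)=\ga_{X(z)}'(\al)$. By \eqref{trans},
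\begin{equation}\label{XY}
\begin{aligned}
|X(z)-X(z')|&\lesssim|z-z'|+|Y(z)-Y(z')|,\\
|Y(z)-Y(z')|&\le\la\big(|X(z)-X(z')|+|\al-\al'|\big).
\end{aligned}
\end{equation}

\subsection{The measures}
For a dyadic number $t$, a \emph{$t$-interval} or \emph{$t$-square} is a half-open dyadic one of side $t$. We write $K$ for squares in the $x$-plane and $D$ for squares in the $z$-plane. A \emph{$t$-box} is the product $K\times I$ of a $t$-square and a $t$-interval in $[0,1)$.

For a Borel set $G\subset\cL$, let $\sigma_G$ be the image of Lebesgue measure on $G$ under $z\mapsto(X(z),\al)$. Let $\mu$ be the marginal of $\sigma_{\cL}$ on $E$, so that $\mu(E)=F$. Define
\[u_t^G=\frac{\sigma_G(K\times I)}{\mu(K)|I|}\quad\text{on each $t$-box }K\times I,\]
with $0/0=0$. As $t$ decreases, these functions form a martingale for the measure $d\mu\,d\al$. If $D$ is the $t$-square containing $z\in G$, define the \emph{local density}
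\[p_G(z;\rho,t)=|D|^{-1}\,|\{z'\in G\cap D:|Y(z')-Y(z)|\le\rho\}|\le1.\]

\begin{prop}[Widely separated scales]\label{core}
Let $|G|>0$ and $\Lambda\ge1$. Let $\frac12\ge t_0>\dots>t_N$ be dyadic, with $t_{n+1}\le t_n^{100}$. Assume the following.
\begin{enumerate}
\item[(A)] For $1\le n\le N$, we have $p_G(z;t_{n-1},t_n)\ge w$ on at least half of $G$.
\item[(B)] There are $e_n\ge0$ with $\sum e_n\le\Lambda|G|$ such that, for $n<m$,
\[\iint\Big(\sqrt{u^G_{t_m}}-\sqrt{u^G_{t_n}}\Big)^2d\mu\,d\al\le e_{n+1}+\dots+e_m.\]
\item[(C)] For $0\le n<N$, we have $R^\Phi_E(t_{n+1},t_n,t_n^{-3})\le\de$.
\end{enumerate}
Then $w\lesssim\de+\Lambda/N$.
\end{prop}

\section{Decomposition of the Set}\label{decomp}

We deduce Theorem \ref{main} from Proposition \ref{core}. Fix covers $\mathcal B_n$ of $E$ by balls with radii $r(B)\in[r_n^-,r_n^+]$ and $\sum r(B)\le L$. They show that $F\lesssim L$, so we may assume that $N$ is large and $F>0$.

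\subsection{A subset with bounded cost}
For $j\ge0$, put $n_j=2+\lfloor\frac{jN}{2(j+1)}\rfloor$, and let $s_j$ be the largest dyadic number not exceeding $r_{n_j}^-$. For $z\in\cL$, let $j(z)$ be the least $j\ge0$ with
\[u^{\cL}_{s_{j+1}}(X(z),\al)\le2^{j+1}.\]
It exists because $u_t^{\cL}\le1/t$. Choose $j$ so that $G=\{z:j(z)=j\}$ satisfies $|G|\ge F/(2(j+1)^2)$, and put $L'=2^{-j}L$.

Let $K$ be an $s_j$-square. If $j\ge1$, then $u^{\cL}_{s_j}>2^j$ on every box $K\times I$ that contains $(X(z),\al)$ for some $z\in G$. Since $\int u_{s_j}^{\cL}\,d\al\le1$, these intervals $I$ have total length at most $2^{-j}$. This last bound is trivial if $j=0$. For $n>n_j$, a ball $B\in\mathcal B_n$ meets $O(1)$ squares $K$. Hence the set $G_B=\{z\in G:X(z)\in B\}$ lies over a union $A_B$ of $s_j$-intervals, and
\begin{equation}\label{phase}
\sum_{B\in\mathcal B_n}r(B)|A_B|\lesssim L'.
\end{equation}
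In particular $|G|\lesssim L'$. It suffices to prove
\begin{equation}\label{goal}
|G|\lesssim\big(\de+(j+1)^4/N\big)L',
\end{equation}
because $(j+1)^62^{-j}$ is bounded. We may therefore assume that $|G|\ge C_0\de L'$ with $C_0$ large, and that $N/(j+1)^2$ is large. Then $\mathcal N=(n_j,n_{j+1}]\cap\mathbb Z$ has $\gtrsim N/(j+1)^2$ elements.

For $s_{j+1}\le t\le s_j$, the function $u_t=u_t^G$ is at most $2^{j+1}$, and its support has measure at most $2^{-j}F$. So $a(t)=2^{(j+3)/2}\iint\sqrt{u_t}$ is at most $4F$. For $t'<t$ in this range, the conditional expectation of $\sqrt{u_{t'}}$ on $t$-boxes is at most $\sqrt{u_t}$. Therefore
\[\iint(\sqrt{u_{t'}}-\sqrt{u_t})^2=2\iint\sqrt{u_t}\,(\sqrt{u_t}-\sqrt{u_{t'}})\le a(t)-a(t').\]
Thus (B) holds with $\Lambda=8(j+1)^2$ for any scales in $[s_{j+1},s_j]$.

\subsection{Scales that are close together}
The next lemma will show that a long run of nearby scales forces a high local density.

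\begin{lem}[Density bounds]\label{dens}
Fix a dyadic $t$. For $n\in\mathcal N$ with $t\le r_n^-$, put $p_n(z)=p_G(z;10\la r_n^+,t)$.
\begin{enumerate}
\item[(i)] For $v>0$, we have $|\{z\in G:p_n(z)\le v\}|\lesssim vL'$.
\item[(ii)] There is a constant $d$ such that, if $n+d\in\mathcal N$, $t\le r_{n+d}^-$ and $r_n^+\le2t(r_n^-)^{-\tau}$, then
\[|\{z\in G:p_n(z)\le2p_{n+d}(z)\}|\lesssim\de L'.\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $B\in\mathcal B_n$. The $t$-squares $D$ that meet $G_B$ have total area $\lesssim r(B)|A_B|$. By \eqref{XY}, slopes on $G_B\cap D$ differ by at most $3\la r_n^+$. So if $p_n\le v$ at one point of $G_B\cap D$, then $|G_B\cap D|\le v|D|$. Now (i) follows from \eqref{phase}.

For (ii), let $Z=\{z\in G_B:0<p_n(z)\le2p_{n+d}(z)\}$. The set where $p_n=0$ is null by (i). Fix $D$, and let $U$ be the interval of radius $5\la r_n^+$ about the slope of some point of $G_B\cap D$. For $z\in Z\cap D$, the interval of radius $10\la r_{n+d}^+$ about $Y(z)$ lies in $U$, while the interval of radius $10\la r_n^+$ about $Y(z)$ contains $U$. The smaller interval therefore accounts for at least half of $\{z'\in G\cap D:Y(z')\in U\}$, so no three such intervals are disjoint. By \eqref{XY}, $Z\cap D$ splits into two sets on each of which $X$ varies by $O(r_{n+d}^+)$. This is at most $r_{n+1}^+$ when $d$ is large.

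Now fix $\al$, and sort the squares over $\al$ by their height modulo $5t$. Squares in one class are at least $4t$ apart, and $\operatorname{diam}B\le4t(r_n^-)^{-\tau}$. Hence $X$ maps the section of $Z$ over $\al$ into ten $(\al,(r_n^-)^{-\tau},r_{n+1}^+)$-graphs. By \eqref{unrect}, the section has length $\lesssim\de r(B)$. Integrate over $A_B$ and use \eqref{phase}.
\end{proof}

\subsection{Choice of scales}
Let $b=1+\tau/2$. Divide $\mathcal N$ into the classes
\[\{n\in\mathcal N:b^l\le\log_2(1/r_n^-)<b^{l+1}\},\qquad l\ge0.\]
There is a power of two, $k$, such that at least $\#\mathcal N/(4k^2)$ classes have between $k$ and $2k-1$ elements.

Consider such a class, with first element $n'$ and last element $n''$. Let $t$ be the largest dyadic number not exceeding $r_{n''}^-$. For $n'<n\le n''$ we have $r_n^+\le(r_n^-)^{1/b}$ and $2t\ge(r_n^-)^b$. Since $b-1/b\le\tau$, Lemma \ref{dens}(ii) applies to $n=n'+1,\ n'+1+d,\dots$ as long as $n+d\le n''$. For large $C_0$, each inequality $p_n>2p_{n+d}$ fails on at most $1/8$ of $G$. So on $3/4$ of $G$ at least half of them hold. By Lemma \ref{dens}(i), $p_{n''}\gtrsim|G|/L'$ on $3/4$ of $G$. As $p_n$ decreases with $n$, we obtain
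\begin{equation}\label{wdef}
p_{n'}\ge w:=c\,2^{k/(2d)}|G|/L'\quad\text{on half of }G.
\end{equation}

List these classes in order, and keep every $C_1$-th one, where $C_1$ is a large constant. Let $t_0>\dots>t_{N'}$ be the corresponding numbers $t$. They lie in $[s_{j+1},s_j]$ and satisfy $t_{i+1}\le t_i^{100}$. The first element $n'$ of the $i$-th kept class has $10\la r_{n'}^+\le t_{i-1}$, so \eqref{wdef} gives (A). An index $n$ in a listed class halfway between the $i$-th and $(i+1)$-th kept classes has $r_n^-\le t_i^{3/\tau}$ and $r_{n+1}^+\ge t_{i+1}$. So \eqref{unrect} gives (C).

Proposition \ref{core}, or the bound $w\le1$ if $N'=0$, now yields
\[2^{k/(2d)}\frac{|G|}{L'}\lesssim\de+\frac{\Lambda}{N'+1}\lesssim\de+\frac{k^2(j+1)^4}{N}.\]
This proves \eqref{goal}.

\section{Stability of the Local Density}\label{stab}

From now on we work in the setting of Proposition \ref{core}, and only with indices $n$ for which $t_{n-1}$ is small. Write $u_n=u^G_{t_n}$ and $h=1_G$, and let $\E_n$ denote averaging over $t_n$-squares in the $z$-plane. Define the \emph{cost}
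\[\eta(n,m)=\sum_{n<l\le m}\big(e_l+\|\E_lh-\E_{l-1}h\|_2^2\big).\]
By orthogonality, $\eta(0,N)\le2\Lambda|G|$.

A \emph{cell of generation $m$} is a dyadic rectangle $Q=I\times J$ with $|I|=t_m^2$ and $|J|=t_m$. Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[-\frac52,\frac52]$ and is supported in $(-\frac72,\frac72)$. Translate and dilate it to obtain, for each interval $H$, a function $\chi_H$ that equals $1$ on $5H$ and vanishes off $7H$. Put
\[h_H=h\,\chi_H(Y),\qquad W(Q,H)=\frac1{|Q|}\int_Qh_H.\]
Summing over the dyadic $H$ of one length, we have $\sum_H\chi_H\le7$.

Mark a point $x_K\in K\cap E$ in each square $K$ that meets $E$, and write $\al_I$ for the left endpoint of $I$. Let $Y_n(z)=\ga'_{x_K}(\al_I)$, where $K\times I$ is the $t_n$-box containing $(X(z),\al)$. Then $|Y_n-Y|\lesssim t_n$.

\begin{defn}[Pairs]
For $n\le m$, a \textbf{pair of type $(n,m)$} consists of a cell $Q$ of generation $m$ and a $t_{n-1}$-interval $H$. Its \textbf{trace} is $G(Q,H)=\{z\in G\cap Q:Y_n(z)\in H\}$. Its \textbf{children} are the pairs $(Q',H)$ with $Q'\subset Q$ of generation $m+1$. Given $\eps\in(0,1)$, the pair is \textbf{calm} if
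\[\sum_{Q'}|W(Q',H)-W(Q,H)|\,|Q'|\le\eps W(Q,H)|Q|.\]
\end{defn}

The traces of a given type partition $G$. On a trace we have $Y\in3H$, so $|G(Q,H)|\le W(Q,H)|Q|$. We now show that, at low cost, a density that is steady for one generation remains steady.

\begin{prop}[Stability]\label{stability}
Let $n\le m<m'<N$ and $t_m\le\eps^2W$. Consider the calm pairs of type $(n,m)$ with $W\le W(Q,H)\le2W$. Outside a family whose traces have total measure $\lesssim\eps^{-2}\eta(m,m'+1)/W$, each such pair satisfies
\begin{equation}\label{flat}
\int_Q|\E_{m'}h_H-W(Q,H)|\lesssim\eps W|Q|,
\end{equation}
and admits a finite measure $\nu$ on $E$ with
\begin{equation}\label{product}
\sum_{K\times I'}\big|\sigma_{G(Q,H)}(K\times I')-\nu(K)|I'|\big|\lesssim\eps W|Q|.
\end{equation}
Here $Q=I\times J$, and the sum is over $t_{m'}$-boxes with $I'\subset I$. The constants do not depend on $\eps$.
\end{prop}

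\begin{proof}
Write $t=t_m$, $u=u_m$, $u'=u_{m'+1}$ and $g=\sqrt{u'}-\sqrt u$. Then
\begin{equation}\label{alg}
u=u'-2g\sqrt{u'}+g^2.
\end{equation}

\emph{Step 1: Localization.} Let $E_Q$ be the union of the sets $K\cap E$ over the $t_{m'}$-squares with $\ga_{x_K}(\al_I)\in J$. For fixed $I$, the sets $E_Q$ partition $E$. The set $\{z\in G:(X(z),\al)\in E_Q\times I\}$ differs from $G\cap Q$ only within $O(t^2)$ of the horizontal sides of $Q$, hence in measure $O(t|Q|)$. Let $\bar h$ be the mean of $h$ on $Q$, and put
\[\eta_Q=\iint_{E_Q\times I}g^2\,d\mu\,d\al+\int_Q|\E_{m'+1}h-\bar h|^2.\]
Then $\sum_Q\eta_Q\le\eta(m,m'+1)$. The cells with $\eta_Q>\eps^2W|Q|$ have total area at most $\eps^{-2}\eta(m,m'+1)/W$, and we discard their pairs. So assume $\eta_Q\le\eps^2W|Q|$.

For $\al\in I$, both $u(x,\al)$ and the slope used to define $Y_n$ depend only on $x$. Let $V$ be the set of $x\in E_Q$ for which this slope lies in $H$, and let $\nu=u\,\mu|_V$. We have $\iint_{V\times I}u'\lesssim W|Q|$. By \eqref{alg} and Cauchy--Schwarz, the sum in \eqref{product} is at most
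\[O(t|Q|)+\iint_{V\times I}|u'-u|\lesssim t|Q|+(\eta_QW|Q|)^{1/2}+\eta_Q\lesssim\eps W|Q|.\]

\emph{Step 2: The total density.} Fix a smooth, even probability density $\phi$ supported in the unit disc. Let $P_s$ be convolution with $s^{-2}\phi(\cdot/s)$, and put
\[s_0=t^4,\qquad s_1=t_{m'}^2,\qquad\Delta=P_{s_1}-P_{s_0}.\]
For $\psi\in\{1,\chi_H\}$ and a function $v$ on $E_Q\times I$, let $\cR_\psi v$ be the image of $\psi(\ga_x'(\al))\,v\,d\mu\,d\al$ under $(x,\al)\mapsto(\al,\ga_x(\al))$.

The measures $u'\,d\mu\,d\al$ and $\sigma_G$ give equal mass to each $t_{m'+1}$-box. On such a box, position and slope vary by $O(t_{m'+1})$. Hence, for $s\in\{s_0,s_1\}$,
\begin{equation}\label{fine}
\|P_s\cR_\psi u'-P_s(1_Qh\,\psi(Y))\|_1\lesssim t|Q|,\qquad\|P_s\cR_1u'\|_\infty\lesssim1.
\end{equation}
By Cauchy--Schwarz, $|P_s\cR_1(g\sqrt{u'})|^2\le P_s\cR_1(g^2)\cdot P_s\cR_1u'$. Therefore
\[f_{\rm g}:=\Delta\big(1_Q(\E_{m'+1}h-\bar h)\big)-2\Delta\cR_1(g\sqrt{u'})\]
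satisfies $\|f_{\rm g}\|_2^2\lesssim\eta_Q$. Both $\Delta1_Q$ and $\Delta(1_Q(h-\E_{m'+1}h))$ have $L^1$ norm $O(t|Q|)$. So \eqref{alg} and \eqref{fine} give
\begin{equation}\label{split}
\Delta\cR_1u=f_{\rm g}+f_{\rm b},\qquad\|f_{\rm b}\|_1\lesssim\eta_Q+t|Q|\lesssim\eps^2W|Q|.
\end{equation}
The mass of $\cR_{\chi_H}u'$ is $O(W|Q|)$, so \eqref{alg} and \eqref{fine} also give
\begin{equation}\label{oneslope}
\|\Delta\cR_{\chi_H}u-\Delta(1_Qh_H)\|_1\lesssim t|Q|+(\eta_QW|Q|)^{1/2}+\eta_Q\lesssim\eps W|Q|.
\end{equation}

\emph{Step 3: Separating slopes.} Let $T_H$ be the Fourier multiplier with symbol $\chi_H(-\xi_1/\xi_2)$. A linear change of variables turns this symbol into $\chi(-\xi_1/\xi_2)$, which is homogeneous of degree zero and smooth off the origin. Such a multiplier is of weak type $(1,1)$ \cite[Chapter IV]{St}. Thus $T_H$ is of weak type $(1,1)$ with an absolute constant, and Kolmogorov's inequality gives
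\[\int_Q\min(2W,|T_Hf_{\rm b}|)\le\int_Q(2W|T_Hf_{\rm b}|)^{1/2}\lesssim(W|Q|\,\|f_{\rm b}\|_1)^{1/2}\lesssim\eps W|Q|.\]
By Plancherel's theorem, $\sum_H\|T_Hf_{\rm g}\|_2^2\lesssim\eta_Q$. So only $O(\eta_Q/(\eps^2W^2|Q|))$ intervals $H$ have $\|T_Hf_{\rm g}\|_2^2>\eps^2W^2|Q|$. We discard these pairs too. Their traces have total measure $O(\eps^{-2}\eta_Q/W)$, which is acceptable after summing in $Q$.

Since $u$ does not depend on $\al\in I$, the measure $\cR_1u$ is a superposition of entire graphs over $I$. Apply Lemma \ref{curve} to each graph. As $|H|^{-4}s_0^{1/3}\le t$ and $u\le2u'+2g^2$, we get
\[\|T_H\Delta\cR_1u-\Delta\cR_{\chi_H}u\|_1\lesssim t\iint_{E_Q\times I}u\lesssim t(|Q|+\eta_Q).\]
Combining these estimates with \eqref{split} and \eqref{oneslope}, we conclude that
\begin{equation}\label{trunc}
\int_Q\min\big(2W,|\Delta(1_Qh_H)|\big)\lesssim\eps W|Q|.
\end{equation}

\emph{Step 4: Positivity.} Let $f_i=P_{s_i}(1_Qh_H)$ and $W'=W(Q,H)$. The pair is calm and $t_{m+1}/s_0\le t$, so $\|f_0-W'1_Q\|_1\lesssim\eps W|Q|$. The function $f_1$ is nonnegative and has the same integral as $W'1_Q$. Hence, by \eqref{trunc},
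\[\|f_1-W'1_Q\|_1=2\int_Q(W'-f_1)_+\le2\int_Q|W'-f_0|+2\int_Q\min(W',|f_1-f_0|)\lesssim\eps W|Q|.\]
Finally, $|\E_{m'}f_1-\E_{m'}(1_Qh_H)|\lesssim s_1/t_{m'}\le t$. This proves \eqref{flat}.
\end{proof}

\section{Finding a Lipschitz Graph}\label{graphs}

\begin{prop}[One slope at each point gives a graph]\label{graph}
There are constants $c,C$ with the following property. Let $Q=I\times J$ be a dyadic rectangle with $a:=|I|\le\min(c,|J|)$. Let $0<\rho\le1$, let $s\le ca\rho$ be dyadic, and let $W>0$. Suppose that a Borel set $G_0\subset Q\cap\cL$ and a finite measure $\nu$ on $E$ satisfy:
\begin{enumerate}
\item[(i)] $|G_0|\ge W|Q|/200$, and $|G_0\cap D|\le3W|D|$ for every $s$-square $D$;
\item[(ii)] $|Y(z)-Y(z')|\le\rho$ whenever $z,z'\in G_0$ and $|z-z'|\le\sqrt s$;
\item[(iii)] $\sum|\sigma_{G_0}(K\times I')-\nu(K)|I'||\le\theta W|Q|$, summed over $s$-boxes with $I'\subset I$, where $0<\theta\le c$.
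\end{enumerate}
Then $R^\Phi_E(C\rho,|J|,C/a)\gtrsim W$.
\end{prop}

\begin{proof}
\emph{Step 1: Good parameters.} Call $(x,\al)\in E\times I$ \emph{typical} if its $s$-box satisfies $\sigma_{G_0}(K\times I')>\frac12\nu(K)|I'|$. By (iii), the other points have $d\nu\,d\al$-measure at most $2\theta W|Q|$. For each $\al$, split $\nu=\nu_\al^{\rm g}+\nu_\al^{\rm b}$ into its typical and atypical parts. By (i),
\begin{equation}\label{growth}
\nu_\al^{\rm g}(\Phi_\al^{-1}U)\lesssim W|U|\qquad\text{for intervals $U$ with }|U|\ge s.
\end{equation}
Let $\Sigma_\al$ be the union of the open intervals $U$ with $|U|\ge s$ and $\nu_\al^{\rm b}(\Phi_\al^{-1}U)>\theta^{1/2}W|U|$. The Vitali covering lemma and \eqref{growth} give $\nu_\al^{\rm g}(\Phi_\al^{-1}\Sigma_\al)\lesssim\theta^{-1/2}\nu_\al^{\rm b}(E)$.

Call $\al$ \emph{good for $x$} if $(x,\al)$ is typical and $\Phi_\al(x)\notin\Sigma_\al$. This fails on a set of measure $\lesssim\theta^{1/2}W|Q|$. If $\al$ is good for $x$, then for a suitable constant $C_2\ge1$,
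\begin{align}
\nu\{y:|\Phi_\al(y)-\Phi_\al(x)|\le r\}&\lesssim Wr\qquad(r\ge s),\label{ga}\\
\nu\{y:|\Phi_\al(y)-\Phi_\al(x)|\le s,\ |x-y|>C_2\rho\}&\lesssim\theta^{1/2}Ws.\label{gb}
\end{align}
For \eqref{gb}, observe that a typical $y$ with $|\Phi_\al(y)-\Phi_\al(x)|\le s$ yields two points of $G_0$ at distance $O(s)$, one from each box. Then (ii) and \eqref{XY} force $|x-y|\le C_2\rho$.

Let $E_1$ consist of those $x$ for which all $\al\in I$ outside a set of length $\theta^{1/4}a$ are good. By Chebyshev's inequality, $\nu(E\setminus E_1)\lesssim\theta^{1/4}W|J|$. By (i) and (iii), $\nu(E)\ge W|J|/400$.

\emph{Step 2: Few crossings.} We claim that for $x\in E_1$ and $d>4C_2\rho$,
\begin{equation}\label{cross}
\nu\{y:\ d/4\le|x-y|\le2d,\ \ga_y=\ga_x\text{ somewhere on }I\}\lesssim\theta^{1/4}Wad.
\end{equation}
If the graphs meet at $\al_y$, then $|\ga_x(\al)-\ga_y(\al)|\le2\la d|\al-\al_y|$. Cut $I$ into dyadic intervals whose length is comparable to, and at most, $s/(2\la d)$. There are $O(ad/s)$ of them. For each one that contains a good parameter, \eqref{gb} bounds the measure of the $y$ crossing there by $O(\theta^{1/2}Ws)$.

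Group the remaining intervals into maximal dyadic intervals $I''$ with no good parameter. The parent of $I''$ contains a good parameter. So by \eqref{ga}, the $y$ crossing in $I''$ have measure $O(Wd|I''|)$. Since $\sum|I''|\le\theta^{1/4}a$, the claim follows.

\emph{Step 3: Removing steep pairs.} Let $\al_0$ be the midpoint of $I$, let $\pi=\Phi_{\al_0}$, and put $c_1=1/(40\la)$. If $|\pi x-\pi y|\le8c_1a|x-y|$, then \eqref{trans} gives $|\ga_x'-\ga_y'|\ge|x-y|/(2\la)$ throughout $I$, because $a$ is small. So $\ga_x$ and $\ga_y$ meet on $I$.

Call $x,y\in E_1$ \emph{partners} if $|x-y|>4C_2\rho$ and $|\pi x-\pi y|\le c_1a|x-y|$. Suppose that $x$ has a partner. Let $d$ be the supremum of the distances to its partners, and choose a partner $y$ with $|x-y|>d/2$. Let $U_x$ be the open interval of radius $c_1ad$ about $\pi x$.

If $v\in E_1$ and $\pi v\in U_x$, then $|v-x|\le d$, since otherwise $v$ would be a more distant partner. So the distance from $v$ to one of $x,y$ lies in $[d/4,2d]$, and $\ga_v$ meets the graph of that point on $I$. By \eqref{cross},
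\[\nu(E_1\cap\pi^{-1}U_x)\lesssim\theta^{1/4}W|U_x|.\]
The intervals $U_x$ lie within $O(a)$ of $J$, and their lengths are bounded below. Choose a finite subfamily that covers all their centers and has overlap at most two. Removing its preimage from $E_1$ leaves a set $S_0$ with no partners. For small $\theta$, we have $\nu(S_0)\ge W|J|/800$.

\emph{Step 4: The graph.} Let $S$ be the part of $E$ in the $s$-squares that meet $S_0$. For $x,y\in S$,
\[|x-y|\le(c_1a)^{-1}|\pi x-\pi y|+O(\rho).\]
Let $I_0$ be the dyadic interval with left endpoint $\al_0$ and length $c_2a$, where $c_2\le c_1/(2\la)$ is a fixed dyadic number. For $\al\in I_0$ we have $|\pi x-\pi y|\le|\Phi_\al(x)-\Phi_\al(y)|+\frac12c_1a|x-y|$. So $S$ is an $(\al,C/a,C\rho)$-graph for each such $\al$. By (iii), for small $\theta$,
\[\int_{I_0}|\Phi_\al(S)\cap J|\,d\al\ge\sigma_{G_0}(S\times I_0)\ge|I_0|\,\nu(S_0)-\theta W|Q|\gtrsim W|Q|.\]
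Some $\al\in I_0$ therefore has $|\Phi_\al(S)\cap J|\gtrsim W|J|$.
\end{proof}

\section{Completion of the Proof}\label{complete}

We prove Proposition \ref{core}. Fix a small $\eps$ depending only on $\la$, and then a large $C_*$. Suppose, for a contradiction, that $w\ge C_*(\de+\Lambda/N)$. Then $N\ge C_*$ and $w\ge1/N$. The indices $n,n'$ below lie in $[N/3,N/2]$, so that $t_{n-1}$ is smaller than any fixed power of $1/N$.

\smallskip
\textbf{Step 1: Reaching calm pairs.} Fix $n$. Start with the pairs $(Q,H)$ of type $(n,n)$ for which $h_H$ has mean at least $w$ on the $t_n$-square containing $Q$. By (A), their traces cover half of $G$. By concavity of the square root,
\[\sum W(Q,H)^{1/2}|Q|\le w^{-1/2}\sum_H\int h_H\le7w^{-1/2}|G|.\]

Put $q=1-\eps^2/8$, and let $c_3=c_3(\eps)$ be small. On reaching a pair of type $(n,n+i)$, discard it if $W(Q,H)<c_3wq^{-i}$. Otherwise stop if it is calm, and replace it by its children if it is not. Since densities are at most $1$, the process ends after $O_\eps(\log N)$ steps.

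If $f\ge0$ has mean $W$ on a probability space, then Cauchy--Schwarz gives
\[\|f-W\|_1^2\le8W\Big(W-\sqrt W\int\sqrt f\Big).\]
So passing from a pair that is not calm to its children multiplies $W(Q,H)^{1/2}|Q|$ by at most $q$. The sum of this quantity over the pairs reached at step $i$ is thus at most $7q^iw^{-1/2}|G|$. The discarded traces therefore have total measure at most
\[\sum_i7c_3^{1/2}q^{i/2}|G|\le|G|/10.\]
Discard also the stopped pairs with $|G(Q,H)|<W(Q,H)|Q|/100$. For fixed $H$ the stopped cells are disjoint, so this removes at most $7|G|/100$. The traces of the remaining pairs cover at least a quarter of $G$.

\smallskip
\textbf{Step 2: Choosing a level.} Put $W_l=c_3w(1+\eps)^l$ for $l\ge0$. A remaining pair of type $(n,n+i)$ with $W_l\le W(Q,H)<W_{l+1}$ has $i\lesssim_\eps l+1\lesssim_\eps\log N$. Given $i$ and $l$, let $A_n$ be the union of the traces of these pairs. By pigeonholing, we can fix $i$ and $l$ so that
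\[\sum_n|A_n|\ge\kappa N|G|,\qquad\text{where }\kappa\approx_\eps(l+1)^{-3}.\]
Write $W=W_l$. From now on we consider only the pairs that make up the sets $A_n$.

\smallskip
\textbf{Step 3: Returns to that level.} Let $k=\lceil100(i+3)/(\eps\kappa)\rceil$. Then $k\lesssim_\eps(l+1)^4$, so $i,k\le N/10$. Say that $z\in A_n$ \emph{returns} if $z\in A_{n'}$ for some $n'\in[n+i+3,n+k]$. For fixed $z$, any block of $k$ consecutive indices contains at most $i+3$ values of $n$ for which $z\in A_n$ fails to return. Summed over $n$, the points that fail to return have measure at most
\[(i+3)(N/k)|G|\le\eps\kappa N|G|/100.\]
So the pairs in which more than a fraction $\eps$ of the trace fails to return have traces of total measure at most $\kappa N|G|/100$.

For each $n$, apply Proposition \ref{stability} with $m=n+i$ and $m'=m+k+1$. Summed over $n$, the exceptional traces have measure
\[\lesssim_\eps\frac{k\Lambda|G|}{W}\lesssim_\eps\frac{(l+1)^4}{C_*(1+\eps)^l}N|G|.\]
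For large $C_*$ this is at most $\kappa N|G|/2$, whatever the value of $l$. Hence there are an index $n$ and a pair $(Q,H)$ of type $(n,m)$ that satisfies \eqref{flat} and \eqref{product}, and in which all but a fraction $\eps$ of the trace returns.

\smallskip
\textbf{Step 4: The contradiction.} Each returning point of $G(Q,H)$ lies in the trace of a later pair $(Q',H')$ with
\[Q'\subset Q,\qquad|H'|\le t_{m+2},\qquad7H'\subset5H,\qquad W(Q',H')\ge W.\]
The generation of $Q'$ is at most $m+k$. Keep the maximal cells $Q'$, and one interval $H'$ for each. We have $h_{H'}\le h_H$ and $W(Q,H)\le(1+\eps)W$. So \eqref{flat} gives
\begin{equation}\label{others}
\sum_{Q'}\int_{Q'}(h_H-h_{H'})\le\sum_{Q'}\big(W(Q',H)-W\big)|Q'|\lesssim\eps W|Q|.
\end{equation}

Let $s=t_{m'}$. Form $G_0$ from the part of $G(Q,H)$ in these cells by deleting
\begin{itemize}
\item[-] the points of each $Q'$ with $Y\notin7H'$;
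\item[-] the points within $\sqrt s$ of the boundary of their cell $Q'$;
\item[-] the points where $\E_{m'}h_H>3W$.
\end{itemize}
Each deletion removes measure $O(\eps W|Q|)$. This follows from \eqref{others} for the first, from $\sqrt s/t_{m+k}^2\le t_m$ for the second, and from \eqref{flat} for the third. Thus $|G(Q,H)\setminus G_0|\lesssim\eps W|Q|$, while $|G(Q,H)|\ge W|Q|/100$.

For small $\eps$, the set $G_0$ satisfies the hypotheses of Proposition \ref{graph} with $a=t_m^2$, $\rho=7t_{m+2}$ and $\theta=O(\eps)$, where (iii) comes from \eqref{product}. By (C),
\[W\lesssim R_E^\Phi(t_{m+1},t_m,t_m^{-3})\le\de.\]
But $W\ge c_3C_*\de$, which is a contradiction for large $C_*$. This proves Proposition \ref{core} and Theorem \ref{main}. \qed

\section{Applications and Examples}\label{examples}

\subsection{Proof of Corollary \ref{cor}}
Suppose that $|x-y|\le M|(x-y)\cdot\om|+\eps$ on a set $S$. Then $S$ lies within $\eps$, in the direction $\om^\perp$, of the graph of the $M$-Lipschitz function
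\[f(v)=\inf_{x\in S}\big(x\cdot\om^\perp+M|v-x\cdot\om|\big).\]
So $R_E^\Phi\le R_E$ for orthogonal projections, and (a) follows by using every second scale.

For (b), cut $\mathcal C$ into finitely many pieces, each of which is a graph in suitable coordinates. Extend each graph quadratically, and cut the bounded range of $\al$ into unit intervals. It now suffices to treat a family of curve projections $\Phi$.

Let $\eps\le r$ be small and let $M=r^{-1/4}$. Let $S\subset E$ be an $(\al,M,\eps)$-graph with $\Phi_\al(S)$ in an interval of length $r$. Then $\operatorname{diam}S\le2Mr$. Writing $\nabla\Phi_\al=b\om$ at one point of $S$, with $|\om|=1$ and $b\approx1$, we have
\begin{equation}\label{lin}
|\Phi_\al(x)-\Phi_\al(y)-b(x-y)\cdot\om|\lesssim Mr|x-y|\qquad(x,y\in S).
\end{equation}
Since $M^2r$ is small, $|x-y|\le CM|(x-y)\cdot\om|+2\eps$ on $S$. So $S$ lies within $2\eps$ of a $CM$-Lipschitz graph over an interval of length $Cr$. Therefore
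\[|\Phi_\al(S)|\lesssim\HH(S)\lesssim rR_E^*(C\eps,r,CM).\]

Next, suppose that $S\cdot\om$ meets exactly $m$ intervals of a grid of mesh $\eps/M$. The part of $S$ over each has diameter $O(\eps)$, so by \eqref{lin} its image under $\Phi_\al$ has diameter $O(\eps/M)$. The translates of $S$ along $\om$ by at most $\eps/M$ lie in $E(\eps)$, stay within $C\eps$ of the graph, and project onto all $m$ intervals. Therefore
\[|\Phi_\al(S)|\lesssim m\eps/M\lesssim rR_{E(\eps)}(C\eps,r,CM).\]
Keep every $k$-th scale, with $k$ a large constant. Either hypothesis then gives \eqref{unrect} with $\tau=1/4$ and $C\de$ in place of $\de$. \qed

\subsection{Proof of Theorem \ref{sharp}}
It suffices to give one example for each term. For the term $\de$, take $r_n^\pm=2^{-n}$ and $s=2^{-N}$, and let
\[E=\{0\}\times\bigcup_{0\le i<2^N}[is,\,is+\de s/3].\]
On the vertical axis, $\Phi_\al$ is affine with slope at most $1$ in absolute value. So $|\Phi_\al(E)\cap J|\le\de|J|$ whenever $|J|\ge s$, while $\Fav_\Phi(E)\gtrsim\de$.

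For the term $1/N$, we iterate the grid example of \cite[Section 6]{CDOV}. Start with the unit square, and put $\ell_0=1$. Divide each square of side $\ell_{n-1}$ into an $m_n\times m_n$ grid, and place a square of side $\ell_n=\ell_{n-1}/m_n^2$ at the center of each grid cell. Let $E$ be the union of the squares of generation $N$, and put $r_n^\pm=\ell_n$. Generation $n$ has $1/\ell_n$ squares, so \eqref{length} holds with $L=2$.

Squares of generation $n+1$ are $\gtrsim\ell_n/m_{n+1}$ apart. For large $m_{n+1}$, an $(\al,1/\ell_n,\ell_{n+1})$-graph over an interval $J$ with $|J|\ge\ell_n$ therefore meets $O(|J|m_{n+1}/\ell_n^2)$ of them. So the constant in \eqref{unrect} is $O(1/(m_{n+1}\ell_n))$, which is at most $\de$ if $m_{n+1}$ is large.

Let $\nu$ be normalized area on $E$. Pairs of points first separated at generation $n$ contribute $O(1)$ to $\iint|x-y|^{-1}d\nu\,d\nu$, as do pairs in the same final square. So this energy is $O(N)$. By \eqref{trans}, the set of $\al$ with $|\Phi_\al(x)-\Phi_\al(y)|\le s$ has length $O(s/|x-y|)$. As in \cite{Mat90,BT}, it follows that the images of $\nu$ have densities $f_\al$ with $\int\|f_\al\|_2^2\,d\al\lesssim N$. Cauchy--Schwarz gives $\Fav_\Phi(E)\gtrsim1/N$. Replacing the final squares by their boundaries preserves the projections and makes $\HH(E)\le4$. \qed

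\subsection{Proof of Theorem \ref{counter}}
We use cranks, in the spirit of Jones and Murai \cite{JM}. The logarithmic gain resembles the one in \cite{BaV}.

Let $m$ be large, and put $k=\lceil m\log m\rceil$ and $\zeta=\log\log m/\log m$. For a large absolute constant $C$, let $N^{1/100}=\lfloor m/(C\zeta)\rfloor$. Put
\[r_n^+=2r_n^-=4^{-n},\qquad r=r_N^-,\qquad\Theta=\frac m{\zeta r},\qquad\ell=\frac r{km},\qquad p=\frac\ell{2\Theta}.\]
We consider all maps $\psi(x)=x_2-g(x_1)$, where either $g(x_1)=\theta x_1$ with $|\theta|\le\Theta$, or $g(x_1)=(x_1-\al)^2/2$ with $\al\in[0,1]$.

For $q\in[0,\frac12]$, define $s_0(q)=1$ and $s_{d+1}=s_d-qs_d^2$. Then $q\le1/s_{d+1}-1/s_d\le2q$, so
\begin{equation}\label{surv}
(1+2kq)^{-1}\le s_k(q)\le(1+kq)^{-1}.
\end{equation}
Consider a finite family of vertical segments, each labeled by a \emph{phase} $\phi$ and an integer \emph{depth} $d\ge0$. A segment $S$ at abscissa $c$ has weight $w_S=s_d(\|\phi+g'(c)/p\|)$, where $\|\cdot\|$ is the distance to $\mathbb Z$. Put
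\[f_\psi=1-\prod_S\big(1-w_S1_{\psi(S)}\big).\]
If all depths are zero, $f_\psi$ is the indicator of the image of the union of the segments.

\emph{The crank.} Given a segment of depth $d\ge1$, cut it into an even number of pieces of length $pb/2$, with $b$ small. Translate every second piece by $(b,-\phi pb)$, and give all pieces phase $\phi$ and depth $d-1$. The images of the two sets of pieces form combs of period $pb$. Their relative shift is $\phi+g'(c)/p+o(1)$ periods as $b\to0$.

Let $q=\|\phi+g'(c)/p\|$ and $s=s_{d-1}(q)$. Away from the ends, the fractions of a period covered zero, one and two times tend to $q$, $1-2q$ and $q$. So the new factors in the product have mean tending to
\[q+(1-2q)(1-s)+q(1-s)^2=1-s_d(q).\]
The other factors form a step function with a bounded number of jumps. Hence the crank changes $\int_Jf_\psi$ by $o(1)$, uniformly in $\psi$ and in the interval $J$. It preserves total length.

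After finitely many cranks, all depths are zero. We obtain a finite union of segments $E$, as close as we wish to the initial family. Moreover $|\psi(E)\cap J|$ is uniformly as close as we wish to $\int_Jf_\psi$, computed for the initial family.

\emph{The initial family.} For each $i\ge0$ with $im\ell\le\frac12$, take the cluster of $m$ segments
\[\{\tfrac12+jp/m\}\times[\tfrac14+im\ell,\ \tfrac14+im\ell+\ell],\qquad0\le j<m,\]
all with phase $i/k$ and depth $k$. The total length is at most $1$, and $E$ lies within $r/2$ of a vertical segment. So the length bounds hold.

\emph{Linear maps.} The image of cluster $i$ lies in an interval of length $2\ell$, and these intervals are spaced $m\ell$ apart. All segments of the cluster have the same weight. By \eqref{surv}, on that interval
\[f_\psi\le\min\Big(1,\frac m{1+k\|i/k+\theta/p\|}\Big).\]
The sum of this bound over $k$ consecutive values of $i$ is $O(m\log\log m)=O(k\zeta)$. Hence $|\psi(E)\cap J|\lesssim\zeta|J|/m$ whenever $|J|\ge r$. Each orthogonal projection is either such a map followed by a contraction, or sends $E$ to a set of diameter $O(1/\Theta)=O(\zeta r/m)$. For large $C$, it follows that $R_E(\eps,r,M)\le C\zeta/m\le N^{-1/100}$ for all $\eps$ and $M$.

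\emph{Parabolic maps.} The images of the $m$ segments in a cluster share an interval of length $\ell/2$. The numbers $\phi+g'(c)/p$ now form a progression of step $1/m$. By \eqref{surv}, the weights sum to at least
\[\sum_{j=1}^m\frac1{1+2kj/m}\gtrsim\frac{m\log m}k\gtrsim1.\]
So $f_\psi\gtrsim1$ on the shared interval, and $|\psi(E)|\gtrsim1/m$ for every $\al\in[0,1]$. Thus $\Fav_{\mathcal C}(E)\gtrsim1/m\gtrsim\zeta^{-1}N^{-1/100}$, and $\zeta\to0$ as $m\to\infty$. \qed

\appendix
\section{Technical Results}

We use the notation of Section \ref{stab}. For a function $\ga$ on an interval $I$, let $[\ga]$ be the image of Lebesgue measure on $I$ under $\al\mapsto(\al,\ga(\al))$.

\begin{lem}[The multiplier detects the slope]\label{curve}
Let $\ga'$ be $\la$-Lipschitz and bounded by $\la$ on $I$, where $|I|\le1$. Let $H$ be an interval of length $\rho\le1$ within distance $O(1)$ of the origin. If $s_1<s_0\le|I|^{3/2}$ are dyadic and $\Delta=P_{s_1}-P_{s_0}$, then
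\[\big\|T_H\Delta[\ga]-\Delta\big(\chi_H(\ga')[\ga]\big)\big\|_1\lesssim\rho^{-4}s_0^{1/3}|I|.\]
\end{lem}

\begin{proof}
Write $f_s=s^{-2}f(\cdot/s)$, and let $\psi=\phi_{1/2}-\phi$ and $k=T_H\psi$. Then $\Delta$ is convolution with the sum of $\psi_s$ over dyadic $s\in(s_1,s_0]$, and $T_H\psi_s=k_s$.

The Schwartz function $\widehat\psi$ vanishes to second order at the origin. So on $|\xi|\approx2^j$, the derivatives of $\widehat k$ of order $l\le4$ are $O(\rho^{-4}2^{-jl}4^{-|j|})$. The corresponding Littlewood--Paley piece of $k$ is $O(\rho^{-4}4^{-|j|}4^j(1+2^j|z|)^{-4})$, and its gradient obeys the same bound times $2^j$. Summing in $j$ gives
\[\int\big(|z||k|+|\nabla k|\big)\,dz\lesssim\rho^{-4}.\]

Fix $s$, and cut $I$ into intervals of length $\ell\approx s^{2/3}$. On one of them, replace $\ga$ by a tangent segment of slope $y$, and replace $\chi_H(\ga')$ by $\chi_H(y)$. This changes $k_s*[\ga]-\psi_s*(\chi_H(\ga')[\ga])$ by $O(\rho^{-4}(\ell^3/s+\ell^2))$ in $L^1$.

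It remains to convolve the segment with $k'=k_s-\chi_H(y)\psi_s$. The Fourier transform of $k'$ vanishes on the line orthogonal to $v=(1,y)$, so $k'$ has integral zero along lines parallel to $v$. Hence $k'=\partial_v\kappa$, where $\|\kappa\|_1\le\int|z||k'|\lesssim\rho^{-4}s$. The convolution of $k'$ with the segment is a difference of two translates of $\kappa$.

The total error at scale $s$ is therefore
\[\lesssim\rho^{-4}(\ell^3/s+\ell^2+s)\,|I|/\ell\lesssim\rho^{-4}s^{1/3}|I|.\]
Summing over $s$ completes the proof.
\end{proof}

\end{document}
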